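\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\wel}{\mathsf{wel}}
\newcommand{\gap}{\mathsf{gap}}
\newcommand{\val}{\mathsf{val}}

\begin{document}

\title{Near-popular Matchings, Social Welfare, and the Optimal Trade-off}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Let $G=(A\cup B,E)$ be a marriage instance on $n$ vertices with strict preferences, where every vertex has nonnegative utilities that agree with its ranking. A matching is \emph{$k$-popular} if no matching outvotes it by more than $k$ to $1$. We determine the fraction of the maximum social welfare, taken over \emph{all} matchings, that $k$-popular matchings can guarantee. It is $0$ for $k<3$, it is $1/(1+\Theta(\frac{\log n}{k}))$ for $3\le k\le n^{0.99}$, and for $k=\kappa\ln n$ it converges to $\frac{\kappa}{4}\ln(2-e^{-4/\kappa})$. A polynomial time algorithm attains these bounds. In particular, unpopularity factor $O(\varepsilon^{-1}\log(n/\varepsilon))$ suffices for a $(1-\varepsilon)$-fraction of the maximum welfare.

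The guarantee is nearly optimal computationally, even against the best $(1+\varepsilon)$-popular matching. For costs that need not agree with the rankings, Faenza and Kavitha showed how to find a $2$-popular matching that is as cheap as every popular matching. We prove that their benchmark cannot be relaxed by any constant factor: it is NP-hard to find even a Pareto-optimal matching whose cost is within any factor of the cheapest $(1+\varepsilon)$-popular matching. We also show that the least unpopularity factor of a perfect matching is NP-hard to approximate within $n^{1-\delta}$, and we obtain a constant fraction of the maximum welfare with unpopularity factor $O(\log n)$ in non-bipartite graphs.
\end{abstract}

\section{Introduction}\label{intro}
A \emph{marriage instance} is a bipartite graph $G=(A\cup B,E)$ on $n$ vertices, together with a strict ranking $\succ_v$ of the neighbors of each vertex $v$. Being unmatched is worse than having any partner. An edge \emph{blocks} a matching if each endpoint prefers the other to its own assignment, and a matching with no blocking edge is \emph{stable}. The algorithm of Gale and Shapley~\cite{GS62} always finds one.

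\smallskip\noindent{\bf Popularity.}
For matchings $M$ and $N$, let $\phi(N,M)$ count the vertices that are better off in $N$ than in $M$.

\begin{definition}
Let $k\ge1$. A matching $M$ is \emph{$k$-popular} if $\phi(N,M)\le k\cdot\phi(M,N)$ for every matching $N$.
\end{definition}

Equivalently, the \emph{unpopularity factor} $u(M)=\max_{N\neq M}\phi(N,M)/\phi(M,N)$ of McCutchen~\cite{McC06} is at most $k$. The $1$-popular matchings are the \emph{popular} matchings of G\"ardenfors~\cite{Gar75}, which include all stable matchings. The $2$-popular matchings are called \emph{quasi-popular}, and those with $u(M)<\infty$ are the \emph{Pareto-optimal} matchings.

A main reason for moving from stability to popularity is to reach matchings with a better objective value. Optimizing an edge cost function over popular matchings is NP-hard~\cite{FKPZ19}. Faenza and Kavitha~\cite{FK20} showed that one can nevertheless find a quasi-popular matching that is as cheap as every popular matching, and they asked for a trade-off between the objective and the unpopularity factor.

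\smallskip\noindent{\bf Social Welfare.}
We study this question for the standard measure of the quality of a matching. Each vertex $v$ has a utility $f_v(x)\ge0$ for each neighbor $x$, and utility $0$ for being unmatched. Utilities are always assumed to be \emph{consistent} with the rankings: $x\succ_v y$ implies $f_v(x)\ge f_v(y)$. They need not be bounded or normalized. The \emph{welfare} of a matching is
\[\wel(M)=\sum_{(a,b)\in M}\big(f_a(b)+f_b(a)\big),\]
and $\opt$ denotes the maximum welfare over all matchings in $G$.

Here the best popular matching can be a very weak benchmark. Take the complete bipartite graph on $\{a_1,a_2\}\cup\{b_1,b_2\}$, where both $a_1$ and $a_2$ prefer $b_1$, while $b_1$ prefers $a_2$ and $b_2$ prefers $a_1$. Let $f_{a_1}(b_1)=1$ and let all other utilities be $0$. Every matching that contains $(a_1,b_1)$ loses to $\{(a_1,b_2),(a_2,b_1)\}$ by three votes to one. So $\opt=1$, but every matching with $u(M)<3$ has welfare $0$.

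We therefore ask what fraction of $\opt$ itself can be secured with unpopularity factor $k$. Let $\rho(k,n)$ be the largest $\rho$ such that every instance with at most $n$ vertices has a $k$-popular matching of welfare at least $\rho\cdot\opt$. Define $\rho_1(k,n)$ in the same way for \emph{one-sided} utilities, where all utilities of vertices in $B$ are zero. (These vertices still vote.) Clearly $\rho\le\rho_1$, and the example shows that both vanish for $k<3$ and $n\ge 4$.

\subsection{Our Results and Techniques}
The answer is governed by the following quantities, which keep their meaning throughout the paper:
\[ j=\left\lfloor\frac{k-1}{2}\right\rfloor\qquad\text{and}\qquad \Psi(\lambda)=\frac{\ln(2-e^{-\lambda})}{\lambda}\quad(\lambda>0).\]
The function $\Psi$ decreases from $1$ to $0$, and it satisfies $\Psi(\lambda)\ge1-\lambda$ and $1/\Psi(\lambda)=1+\Theta(\lambda)$. Our main result consists of the next two theorems.

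\begin{theorem}\label{thm:algo}
Given a marriage instance with utilities, $k\ge3$, and $\eta\in(0,1)$, one can compute in time polynomial in the input size and $1/\eta$ a $k$-popular matching $M$ with
\[\wel(M)\ \ge\ \left(\Psi\Big(\frac{2\ln(n/\eta)}{j}\Big)-\eta\right)\cdot\opt .\]
For one-sided utilities, the factor $2$ in the argument of $\Psi$ can be dropped.
\end{theorem}

\begin{theorem}\label{thm:tight}
Let $k\ge3$.
\begin{enumerate}
\item[(i)] If $32/n<\eta<1$, then $\rho_1(k,n)\le\Psi\big(\frac{\ln(\eta n/32)}{j}\big)+\eta$.
\item[(ii)] We have $\rho(k,n)=\Psi\big(\frac{2\ln n}{j}\big)\pm O\big(\frac{\log\log n}{\log n}\big)$, uniformly in $k$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:algo} with $\eta=\varepsilon/2$ yields welfare $(1-\varepsilon)\cdot\opt$ with unpopularity factor $O(\varepsilon^{-1}\log(n/\varepsilon))$. Together, the two theorems describe the trade-off as follows. For the first formula take $\eta=n^{-2}$ in Theorem~\ref{thm:algo} and $\eta=n^{-0.995}$ in Theorem~\ref{thm:tight}(i), and for the last one take $\eta=1/\ln^2n$ in both.

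\begin{corollary}\label{cor:curve}
As $n\to\infty$, we have $1/\rho(k,n)=1+\Theta\big(\frac{\log n}{k}\big)$ for $3\le k\le n^{0.99}$. Moreover, for fixed $\kappa>0$ and fixed $k\ge3$,
\[\rho(\kappa\ln n,\,n)\ \longrightarrow\ \frac{\kappa}{4}\ln\big(2-e^{-4/\kappa}\big)\qquad\text{and}\qquad\rho_1(k,n)=(1+o(1))\,\frac{j}{\log_2n}.\]
\end{corollary}

The algorithm lets partners make fictitious payments to each other, but only in amounts from a set $T$ of at most $j+1$ numbers. It computes a stable outcome of this market and then discards the payments. The \emph{size} of $T$ controls the unpopularity factor, since the payment strictly increases along every blocking edge. The \emph{gaps} in $T$ control the loss of welfare. A randomly shifted geometric progression gives the function $\Psi$. Theorem~\ref{thm:tight} is proved by a different argument, which covers a $k$-popular matching by $j$ antichains and bounds each of them with a Lagrange multiplier. It arrives at the same function.

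\smallskip\noindent{\bf An Ordinal Version.}
By LP duality, Theorem~\ref{thm:algo} has a form that mentions no utilities. Any lottery over matchings can be replaced by a lottery over near-popular matchings that is almost as good for \emph{every} vertex.

\begin{theorem}\label{thm:lottery}
Let $\gamma$ be a rational number with $0<\gamma\le\Psi(2\ln(n/\eta)/j)-\eta$. Given a fractional matching $\vec x$ in a marriage instance, one can compute in time polynomial in the input size and $1/\eta$ a distribution over $k$-popular matchings $M$ such that for every vertex $v$ and every neighbor $w$ of $v$,
\[\Pr[\,M(v)\succeq_v w\,]\ \ge\ \gamma\sum_{w'\succeq_v w}x_{(v,w')}.\]
\end{theorem}

\noindent{\bf Hardness Results.}
Theorem~\ref{thm:tight} concerns instances in which no better matching exists. One could hope to do better when some matching is both valuable and almost popular. Part~(i) below shows that little can be gained. Part~(ii) shows that there is no such trade-off at all for objectives that are not consistent with the rankings.

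\begin{theorem}\label{thm:hard}
Fix $\varepsilon,\delta\in(0,1)$. In each of the following settings, it is NP-hard to distinguish the two cases.
\begin{enumerate}
\item[(i)] Given a marriage instance with utilities and a number $W>0$: either some $(1+\varepsilon)$-popular matching has welfare at least $W$, or for every $k\ge1$, all $k$-popular matchings have welfare at most $kW/(\log n)^{1-\delta}$.
\item[(ii)] Given a marriage instance with $|A|=|B|$, complete lists, and edge costs in $\{0,1\}$: either some $(1+\varepsilon)$-popular matching has cost $0$, or no Pareto-optimal matching has cost $0$.
\item[(iii)] Given a marriage instance that has a perfect matching: either some perfect matching is $(1+\varepsilon)$-popular, or every perfect matching $M$ has $u(M)\ge n^{1-\delta}$.
\end{enumerate}
\end{theorem}

With $\varepsilon=0$, problems (ii) and (iii) are solvable in polynomial time, by~\cite{HK17} and~\cite{Kav14} respectively. Part~(iii) settles the complexity of finding a least unpopular max-size matching, which was left open by~\cite{Kav14}. Its exponent is optimal, because a max-size matching with $u(M)\le n$ can be found efficiently~\cite{Kav14}.

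Part~(ii) has an unconditional polyhedral analogue. Let ${\cal Q}_k$ and ${\cal Q}_\infty$ be the convex hulls of the $k$-popular and the Pareto-optimal matchings. A polytope with a linear-size extended formulation lies between ${\cal Q}_1$ and ${\cal Q}_2$~\cite{FK20}. Nothing similar holds once ${\cal Q}_1$ is enlarged.

\begin{theorem}\label{thm:xc}
For every fixed $\varepsilon>0$ and infinitely many $m$, there is a marriage instance with $m$ edges in which every polytope ${\cal R}$ with ${\cal Q}_{1+\varepsilon}\subseteq{\cal R}\subseteq{\cal Q}_\infty$ has extension complexity $2^{\Omega(m/\log m)}$.
\end{theorem}

\noindent{\bf Roommates Instances.}
If $G$ need not be bipartite, then every matching may have unpopularity factor $\Omega(\log n)$~\cite{HK13}. We show that this unavoidable order of magnitude is enough for a constant fraction of the welfare.

\begin{theorem}\label{thm:room}
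Given any graph with strict preferences and utilities, one can compute in polynomial time a matching $M$ with $u(M)=O(\log n)$ and $\wel(M)\ge\opt/13$.
\end{theorem}

\subsection{Background and Related Results}

\noindent\emph{Bounded Unpopularity Factor.}
The closest earlier result is the size--popularity trade-off of Kavitha~\cite{Kav14}: for each integer $k\ge1$, some $k$-popular matching has at least $\frac{k+1}{k+2}$ times the maximum size. This is the case where all utilities are equal. Her algorithm promotes rejected proposers through levels, and the idea of bounding unpopularity by the number of levels comes from there. For other objectives, the guarantees we know of refer to a benchmark that is itself constrained by popularity: popular or popular fractional matchings~\cite{FK20}, popular max-matchings~\cite{Kav20}, or fairly popular matchings~\cite{Kav22}. Huang and Kavitha~\cite{HK13} obtained unpopularity factor $O(\log n)$ in roommates instances, without a welfare guarantee. Theorem~\ref{thm:room} adapts their approach of fixing the matching in rounds.

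\smallskip\noindent\emph{Transfers and Welfare.}
With arbitrary transfers, stable outcomes maximize welfare~\cite{SS71}. Deferred acceptance with discrete salaries is due to Crawford and Knoer~\cite{CK81} and Kelso and Crawford~\cite{KC82}. The welfare lost by allowing few bid levels was studied for single-item auctions in~\cite{BNS07}. Geometric price grids and harmonic valuations, both used below, are standard tools in pricing. What is new here is the connection between the number of salaries and the unpopularity factor, and the fact that it gives the optimal trade-off. Trade-offs between welfare and \emph{cardinal} relaxations of stability appear in~\cite{ADN13,FKS26}, and~\cite{FRK26} studies welfare relative to the best stable matching.

\smallskip\noindent\emph{Hardness Results.}
Minimizing cost is NP-hard over popular~\cite{FKPZ19}, quasi-popular~\cite{FK20}, and Pareto-optimal matchings~\cite{Kav20}, and also over popular matchings with few blocking edges~\cite{SC22}. Theorem~\ref{thm:hard}(ii) covers at once every class of matchings between the $(1+\varepsilon)$-popular and the Pareto-optimal ones. Likewise, Theorem~\ref{thm:xc} extends the lower bound for ${\cal Q}_2$ in~\cite{FK20}, and it starts from the same theorem of G\"o\"os, Jain and Watson~\cite{GJW18}.

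\section{Preliminaries}\label{prelims}
We write $M(v)$ for the partner of $v$ in $M$. Popularity will be certified by dual solutions, as in~\cite{FK20,KMN11}. Fix $k\ge1$ and a matching $M$. For an edge $(a,b)\notin M$, let $g_M(a,b)$ be $2$, $1-k$, or $-2k$, according to whether two, one, or none of its endpoints prefer this edge to their assignment in $M$.

\begin{lemma}\label{lem:witness}
Suppose $\pi:A\cup B\to[-k,k]$ is zero on unmatched vertices, satisfies $\pi(a)=\pi(b)$ for $(a,b)\in M$, and satisfies $\pi(b)-\pi(a)\ge g_M(a,b)$ for $(a,b)\in E\setminus M$. Then $M$ is $k$-popular.
\end{lemma}
\begin{proof}
Put $\alpha_a=-\pi(a)$ for $a\in A$ and $\alpha_b=\pi(b)$ for $b\in B$, so that $\sum_v\alpha_v=0$. Given a matching $N$, let a vertex score $1$ if it prefers $N$, score $-k$ if it prefers $M$, and score $0$ otherwise. The two scores on an edge $(a,b)\in N$ add up to at most $\alpha_a+\alpha_b$. A vertex $v$ that is unmatched in $N$ scores at most $\alpha_v$. Hence $\phi(N,M)-k\phi(M,N)\le0$. \qed
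\end{proof}

The function $\lambda\Psi(\lambda)$ vanishes at $0$ and has the positive, decreasing derivative $\beta(\lambda)=1/(2e^\lambda-1)$. Thus $\Psi$ is decreasing and at most $1$. Since $1-\beta(\lambda)\le2(1-e^{-\lambda})$, we also have
\begin{equation}\label{eq:psi}
\Psi(\lambda)\le c\,\Psi(c\lambda)\ \text{ for } c\ge1,\qquad\qquad 1-\beta(\lambda)\le2\lambda .
\end{equation}
Integrating the second inequality gives $\Psi(\lambda)\ge1-\lambda$. Finally, $\Psi(\lambda)=1-\lambda+O(\lambda^2)$ as $\lambda\to0$ and $\Psi(\lambda)\sim(\ln2)/\lambda$ as $\lambda\to\infty$, so $1/\Psi(\lambda)=1+\Theta(\lambda)$.

\section{Our Algorithm}\label{sec:algo}
This section contains the proofs of Theorems~\ref{thm:algo} and~\ref{thm:lottery}. Fix a matching $N$ of maximum welfare. We assume $\opt>0$, since otherwise any stable matching will do.

\subsection{The Market with Transfers}
Let $T\subset\mathbb R$ be a finite set with $0\in T$. A \emph{contract} is a triple $(a,b,t)$ with $(a,b)\in E$ and $t\in T$, to be read as ``$a$ pays $t$ to $b$''. Its \emph{value} is $f_a(b)-t$ for $a$ and $f_b(a)+t$ for $b$. Let $G_T$ be the bipartite multigraph whose edges are the contracts for which both values are nonnegative. A vertex $v$ ranks its contracts by value and breaks ties by $\succ_v$. This ranking is strict, because two contracts with the same partner have different values.

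The Gale--Shapley algorithm works unchanged on multigraphs. Compute a stable matching of $G_T$, and let $M_T$ be the matching in $G$ obtained by discarding the payments. If $v$ is matched by the contract $(a,b,t)$, let $\ell(v)=t$ and let $y_v$ be the value of this contract for $v$. If $v$ is unmatched, let $\ell(v)=y_v=0$. Then $y_v\ge0$ for all $v$, and $\sum_vy_v=\wel(M_T)$ because the payments cancel.

\begin{lemma}\label{lem:pop}
If $|T|\le j+1$, then $M_T$ is $k$-popular.
\end{lemma}
\begin{proof}
We first show that $\ell(a)<\ell(b)$ for every edge $(a,b)$ that blocks $M_T$ in $G$. Suppose instead that $t=\ell(b)\le\ell(a)$. By consistency, $f_a(b)$ and $f_b(a)$ are at least the utilities of $a$ and $b$ in $M_T$. Hence $f_a(b)-t\ge y_a$ and $f_b(a)+t\ge y_b$. So the contract $(a,b,t)$ is in $G_T$, and by the tie-breaking rule both $a$ and $b$ prefer it to what they have. This contradicts stability.

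Number the elements of $T$ in increasing order by consecutive integers, so that $0$ gets the number $0$. Let $\pi(v)$ be twice the number of $\ell(v)$. Then $|\pi(v)|\le2j\le k$. A blocking edge has $\pi(b)-\pi(a)\ge2$, and every edge has $\pi(b)-\pi(a)\ge-2j\ge1-k$. Thus Lemma~\ref{lem:witness} applies. \qed
\end{proof}

For $X\subseteq\mathbb R$ and $x\ge0$, let $\gap_X(x)$ be the largest length of an open subinterval of $(0,x)$ that avoids $X$, and put $h_X(x)=x-\gap_X(x)$. Define
\[\val(T)=\sum_{(a,b)\in N}\Big(h_T(f_a(b))+h_{-T}(f_b(a))\Big).\]

\begin{lemma}\label{lem:wel}
We have $\wel(M_T)\ge\val(T)$.
\end{lemma}
\begin{proof}
Let $(a,b)\in N$. Suppose $f_a(b)+f_b(a)-y_a-y_b$ is positive. This number is then the length of the open interval $J=(\,y_b-f_b(a),\ f_a(b)-y_a\,)$. No $t\in T$ lies in $J$, since the contract $(a,b,t)$ would have value more than $y_a$ for $a$ and more than $y_b$ for $b$. As $0\in T$ and $y_a,y_b\ge0$, the interval $J$ lies in $(0,f_a(b))$ or in $(-f_b(a),0)$. So its length is at most $\gap_T(f_a(b))+\gap_{-T}(f_b(a))$.

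Thus $y_a+y_b\ge h_T(f_a(b))+h_{-T}(f_b(a))$ for every $(a,b)\in N$. Sum over $N$ and use $y\ge0$. \qed
\end{proof}

\subsection{Choosing the Transfers}
Let $\tau=\eta\cdot\opt/n$ and $\Lambda=\ln(n/\eta)$, so that $\opt=\tau e^\Lambda$. Call $T$ \emph{admissible} if $0\in T$, $|T|\le j+1$, and $T$ consists of integer multiples of $\tau$ in $(-\opt,\opt)$.

\begin{lemma}\label{lem:choice}
Some admissible $T$ has $\val(T)\ge(\Psi(2\Lambda/j)-\eta)\cdot\opt$. For one-sided utilities, the same holds with $\Psi(\Lambda/j)$.
\end{lemma}

\paragraph{\bf The Algorithm.}
\begin{enumerate}
\item Compute a matching $N$ of maximum welfare.
\item Compute an admissible set $T$ that maximizes $\val(T)$.
\item Compute a stable matching of $G_T$ and return $M_T$.
\end{enumerate}

Step~2 is a dynamic program over the $O(n/\eta)$ available points. The terms $h_T(\cdot)$ depend only on the positive part of $T$, and the terms $h_{-T}(\cdot)$ only on the negative part. So we optimize the two parts separately for each cardinality and then combine them. The points of one part are chosen in order of absolute value, starting from $0$. A state records how many points have been chosen, the absolute value $t$ of the last one, and the largest distance $g$ between consecutive points so far. A utility $x$ between $t$ and the next point (or beyond $t$, if there is no next point) contributes $x-\max(g,x-t)$. There are polynomially many states. Hence Theorem~\ref{thm:algo} follows from Lemmas~\ref{lem:pop}--\ref{lem:choice}.

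\subsection{Proof of Lemma~\ref{lem:choice}}
We begin with an infinite geometric progression. Let $\lambda,c>0$, let $\theta$ be uniform in $[0,1)$, and let $\Gamma=\{ce^{(\theta+i)\lambda}:i\in\mathbb Z\}$. We claim that
\begin{equation}\label{eq:exp}
\mathbb E[h_\Gamma(x)]=\Psi(\lambda)\cdot x\qquad\text{for all }x\ge0 .
\end{equation}
Let $x>0$ and $r=e^{\lambda}$, and let $zx$ be the largest point of $\Gamma$ that is at most $x$. Then $z$ has density $1/(\lambda z)$ on $(1/r,1]$. The longest gap is $(zx,x)$ or $(zx/r,zx)$, so $h_\Gamma(x)/x=\min(z,\,1-z+z/r)$. The two expressions agree at $z^*=1/(2-1/r)\in[1/r,1]$. Therefore
\[\frac{\lambda\,\mathbb E[h_\Gamma(x)]}{x}=\int_{1/r}^{z^*}dz+\int_{z^*}^1\Big(\frac1z-1+\frac1r\Big)dz=-\ln z^*+z^*\Big(2-\frac1r\Big)-1=\ln\Big(2-\frac1r\Big),\]
which proves \eqref{eq:exp}.

Now take $\lambda=2\Lambda/j$. Using the same $\theta$, let $\Gamma_+$ and $\Gamma_-$ be the progressions with $c=\tau$ and $c=\tau e^{-\Lambda}$. The points of $\Gamma_+$ in the window $[\tau,\opt)$ correspond to $(\theta+i)\lambda\in[0,\Lambda)$, and those of $\Gamma_-$ correspond to $(\theta+i)\lambda\in[\Lambda,2\Lambda)$. So there are $j$ such points in total. Round them down to multiples of $\tau$ to get sets $T_+$ and $T_-$. The set $T=\{0\}\cup T_+\cup(-T_-)$ is admissible.

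Let $x\le\opt$ and suppose $(s,s')\subseteq(0,x)$ avoids $T$. Then $(s+\tau,s')$ avoids $\Gamma_+$, since a point there would lie in the window and be rounded into $(s,s')$. Hence $h_T(x)\ge h_{\Gamma_+}(x)-\tau$, and likewise $h_{-T}(x)\ge h_{\Gamma_-}(x)-\tau$. The sum $\val(T)$ has at most $n$ terms, whose arguments add up to $\opt$. By \eqref{eq:exp},
\[\mathbb E[\val(T)]\ \ge\ \Psi(\lambda)\cdot\opt-n\tau\ =\ (\Psi(\lambda)-\eta)\cdot\opt.\]
For one-sided utilities, take $\lambda=\Lambda/j$ and $T=\{0\}\cup T_+$. \qed

\subsection{Proof of Theorem~\ref{thm:lottery}}
We use the decomposition technique of Carr and Vempala~\cite{CV02}. Vectors are indexed by the ordered pairs $(v,w)$ of adjacent vertices. Let $z_{v,w}=\sum_{w'\succeq_vw}x_{(v,w')}$, and let $\chi^M_{v,w}$ be $1$ if $M(v)\succeq_vw$ and $0$ otherwise. Let ${\cal F}$ be a nonempty family of matchings. By Farkas' lemma, some convex combination of $\{\chi^M:M\in{\cal F}\}$ is at least $\gamma z$ if and only if the following system in $\omega$ is infeasible:
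\begin{equation}\label{eq:farkas}
\omega\ge0,\qquad\omega\cdot\chi^M\le\gamma\,\omega\cdot z-1\quad\forall M\in{\cal F}.
\end{equation}
Given $\omega\ge0$, the utilities $f_v(w')=\sum_{w\preceq_vw'}\omega_{v,w}$ are consistent, and $\wel(M)=\omega\cdot\chi^M$. Since $\vec x$ is a convex combination of matchings, $\opt\ge\omega\cdot z$. So Theorem~\ref{thm:algo} finds a $k$-popular matching whose constraint is violated by $\omega$.

This is a separation oracle for \eqref{eq:farkas}, with ${\cal F}$ the set of all $k$-popular matchings, and it rejects every point. The ellipsoid method~\cite{GLS88} therefore produces polynomially many $k$-popular matchings for which \eqref{eq:farkas} is already infeasible. A linear program over these matchings gives the distribution. \qed

\section{Tightness of the Trade-off}\label{sec:tight}
We turn to Theorem~\ref{thm:tight}. For positive integers $p$ and $d$, let $I=\{p+1,\ldots,p+d\}$ and $S=\sum_{i\in I}1/i$.

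\subsection{One-Sided Utilities}
The instance $G_1$ has vertices $a_i\in A$ and $b_i\in B$ for $i\in I$, and two further sets $A_0\subseteq A$ and $B_0\subseteq B$ of $d+1$ vertices each. Its edges are given by the following preference lists. Orders that we do not specify are arbitrary.
\[a_i:\ b_{p+1}\succ b_{p+2}\succ\cdots\succ b_i\succ B_0\qquad\qquad b_l:\ A_0\succ a_{p+d}\succ a_{p+d-1}\succ\cdots\succ a_l .\]
Call the edges $(a_i,b_l)$, where $l\le i$, \emph{inner} edges. On these edges let $f_{a_i}(b_l)=1/i$, and let all other utilities be $0$. There are $4d+2$ vertices, and $\opt=S$.

A \emph{chain} of length $x$ is a sequence of inner edges $(a_{i_1},b_{l_1}),\ldots,(a_{i_x},b_{l_x})$ with $i_1>\cdots>i_x$ and $l_1>\cdots>l_x$. If a matching $M$ contains this chain, then every $(a_{i_h},b_{l_{h+1}})$ is an edge that blocks $M$. We call $b_{l_1}-a_{i_1}-b_{l_2}-\cdots-a_{i_x}$ the \emph{path} of the chain.

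\begin{lemma}\label{lem:chain}
A $k$-popular matching contains no chain of length more than $j$.
\end{lemma}
\begin{proof}
Each of $A_0$ and $B_0$ has only $d$ neighbors, so some $a\in A_0$ and some $b\in B_0$ are unmatched. Extend the path of a chain of length $x$ by the edges $(a,b_{l_1})$ and $(a_{i_x},b)$, and switch the matching along it. Of the $2x+2$ vertices involved, all but $a_{i_x}$ gain. Hence $2x+1\le k$. \qed
\end{proof}

\begin{lemma}\label{lem:count}
Let $\lambda>0$, $\beta=\beta(\lambda)$, and $C=\lambda(\Psi(\lambda)-\beta+2/p)$. Then $C\ge0$, and every matching $P$ of inner edges with no chain longer than $x$ has $\wel(P)\le\beta S+xC$.
\end{lemma}
\begin{proof}
The concave function $\ln(1+z)+\beta\ln(1-z)$ on $[0,1)$ is maximized at $z=\frac{1-\beta}{1+\beta}=1-e^{-\lambda}$, where it equals $\lambda(\Psi(\lambda)-\beta)$. It vanishes at $z=0$, so $C\ge0$.

Group the edges of $P$ by the length of the longest chain in $P$ that starts with them. There are at most $x$ groups, and none contains a chain of length $2$. So if we list a group by increasing $i$, then $l$ decreases. Let the group have $s$ edges and let $c$ be its smallest index $i$. For $h=0,\ldots,s-1$, the edge $(a_i,b_l)$ in position $h$ has $i\ge c+h$ and $1\le l\le c-h$.

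The function $\psi(h)=\frac1{c+h}-\frac{\beta}{c-h}$ decreases on $[0,c)$. With $z=(s-1)/c$, the sum of $1/i-\beta/l$ over the group is thus at most
\[\psi(0)+\int_0^{s-1}\psi(h)\,dh\ =\ \frac{1-\beta}{c}+\ln(1+z)+\beta\ln(1-z)\ \le\ C,\]
where we used \eqref{eq:psi} and $c>p$. The terms $\beta/l$ add up to at most $\beta S$ over all of $P$, which proves the lemma. \qed
\end{proof}

With $\lambda=S/j$, the two lemmas show that every $k$-popular matching in $G_1$ has welfare at most $(\Psi(S/j)+2/p)\cdot S$. Take $p=\lceil2/\eta\rceil$ and $d=\lfloor(n-2)/4\rfloor$. Then $p+1\le4/\eta$ and $d\ge n/8$, so $S\ge\ln\frac{d}{p+1}\ge\ln(\eta n/32)$. As $\Psi$ is decreasing, Theorem~\ref{thm:tight}(i) follows.

\subsection{Two-Sided Utilities}
The lower bound in Theorem~\ref{thm:tight}(ii) follows from \eqref{eq:psi} and Theorem~\ref{thm:algo} with $\eta=1/\lceil\ln n\rceil$. For the upper bound, we join two copies of $G_1$ so that their chains must share the budget $j$.

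Take $G_1$ and a mirror image of it, in which $b'_i\in B$ plays the role of $a_i$ and $a'_l\in A$ plays the role of $b_l$. Call the vertices $a_i$ and $b'_i$ \emph{valued}. Fix $D>1$ and add two kinds of edges.
\begin{itemize}
\item A \emph{bridge} joins every $a'_l$ to every $b_{l'}$. Both endpoints rank it above their old edges and have utility $0$ for it.
\item A \emph{cross edge} joins $a_i$ and $b'_{i'}$ whenever $\max(i,i')\ge D\cdot\min(i,i')$. The endpoint with the larger index ranks it above its old edges and has utility $1/\max(i,i')$ for it. The other endpoint ranks it below its old edges and has utility $0$ for it.
\end{itemize}
The utilities are consistent and $\opt=2S$. The proof of Lemma~\ref{lem:chain} remains valid in each copy.

Let $M$ be $k$-popular. Charging each cross edge of $M$ to its endpoint of smaller index shows that these edges have total welfare at most $2S/D$. The rest of the welfare comes from inner edges, and we may assume that $M$ has some. Let $e^*$ be an inner edge of $M$ whose valued endpoint has the smallest index $i^*$. By symmetry, assume that this endpoint is $a_{i^*}$. We discard two sets of inner edges of $M$.
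\begin{itemize}
\item In the first copy, discard the edges $(a_i,b_l)$ with $l\le i^*$, including $e^*$. There are at most $i^*$ of them, so their welfare is at most $1$.
\item In the second copy, discard the edges $(a'_l,b'_i)$ with $i<Di^*$. Their welfare is at most $1+\ln D$.
\end{itemize}

Let $x$ and $x'$ be the lengths of the longest chains among the remaining inner edges of $M$ in the two copies. We claim that $x+x'\le j$. If $x'=0$, this is Lemma~\ref{lem:chain}. Otherwise, append $e^*$ to the (possibly empty) chain in the first copy. The result is a chain, because the remaining edges have $i\ge l>i^*$. Join the first vertices of the paths of the two chains by a bridge. Their last vertices are $a_{i^*}$ and some $b'_i$ with $i\ge Di^*$, so these are joined by a cross edge. We get an alternating cycle on $2(x+x'+1)$ vertices, and all of them except $a_{i^*}$ gain by switching along it. Hence $2(x+x')+1\le k$, as claimed.

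Applying Lemma~\ref{lem:count} to both copies with $\lambda=2S/j$ gives
\[\frac{\wel(M)}{\opt}\ \le\ \Psi\Big(\frac{2S}{j}\Big)+\frac2p+\frac1D+\frac{2+\ln D}{2S}.\]
Take $p=D=\lceil\ln n\rceil$ and $d=\lfloor(n-4)/8\rfloor$. Then $\ln n-O(\log\log n)\le S\le\ln n$, and $\Psi(2S/j)\le\frac{\ln n}{S}\,\Psi(2\ln n/j)$ by \eqref{eq:psi}. This completes the proof of Theorem~\ref{thm:tight}.

\section{Hardness of Competing with Near-Popular Matchings}\label{sec:hard}
Theorems~\ref{thm:hard} and~\ref{thm:xc} rest on a single gadget. It encodes a choice among $K$ options, and it keeps blocking edges far apart as long as the choices do not conflict.

\subsection{The Selector Gadget}
Let $q=\lceil2/\varepsilon\rceil$. A \emph{selector} consists of $K$ paths, called \emph{tracks}, which share their two end vertices and are otherwise disjoint. We write each track as
\[a_0-b_1-a_1-b_2-\cdots-b_{2q}-a_{2q}-b_{2q+1}.\]
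The edges $(a_i,b_{i+1})$ are \emph{active} and the edges $(a_i,b_i)$ are \emph{idle}. For $1\le i\le2q$, the vertex $a_i$ prefers its active edge and $b_i$ prefers its idle edge. The shared vertices $a_0$ and $b_{2q+1}$ have arbitrary preferences. A selector has exactly $K$ perfect matchings: one \emph{selected} track uses its active edges, and all other tracks use their idle edges.

The active edge $(a_q,b_{q+1})$ is the \emph{port} of its track. Our instances consist of disjoint selectors and two more kinds of edges.
\begin{itemize}
\item A \emph{link} from one port to a port of another selector joins $a_q$ of the first to $b_{q+1}$ of the second. The vertex $a_q$ ranks links above both of its track edges, and $b_{q+1}$ ranks links between its two track edges.
\item A \emph{filler} is an edge that both endpoints rank below all track edges and links.
\end{itemize}
A \emph{selection} is a perfect matching of track edges. It is \emph{independent} if no link joins two selected ports.

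A link between two ports of a matching $M$ blocks $M$. This has two consequences for every matching $M$.
\begin{enumerate}
\item[(P1)] If two ports in $M$ are linked in both directions, then $M$ is not Pareto-optimal.
\item[(P2)] If there is a directed path of $x$ links through $x+1$ distinct ports in $M$, then $u(M)\ge x$. Indeed, replacing these ports by the links wins $2x$ votes and loses $2$.
\end{enumerate}

\begin{lemma}\label{lem:selector}
Every independent selection $M$ is $(1+\varepsilon)$-popular.
\end{lemma}
\begin{proof}
We apply Lemma~\ref{lem:witness} with $k=1+2/q$, specifying $\pi\in[-1,1]$ on the edges of $M$.
\begin{itemize}
\item On a selected track, $(a_i,b_{i+1})$ gets the value $\min(1,\,-1+2i/q)$.
\item On any other track, $(a_i,b_i)$ gets the value $-1$ if $i\le q$, and $1-2(i-q)/q$ if $i>q$.
\end{itemize}
A filler has $g_M=-2k\le-2$, so its constraint holds. For the other edges $(a,b)\notin M$, it suffices to check that $\pi(b)-\pi(a)\ge-2/q$, and that $\pi(b)-\pi(a)=2$ if the edge blocks $M$.

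An idle edge $(a_i,b_i)$ of a selected track does not block, since $a_i$ prefers its partner. It has $\pi(b_i)-\pi(a_i)\ge-2/q$. An active edge $(a_i,b_{i+1})$ of an unselected track with $i<2q$ does not block, since $b_{i+1}$ prefers its partner. It has $\pi(b_{i+1})-\pi(a_i)\ge-2/q$. The last edge of an unselected track has $\pi(b_{2q+1})-\pi(a_{2q})=2$.

A link into an unselected port does not block, since $b_{q+1}$ prefers its partner, and there $\pi(b_{q+1})=1-2/q$. A link into a selected port comes from an unselected port, so its difference is $1-(-1)=2$. \qed
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hard}}
Let $H$ be a graph on $n_H$ vertices, with independence number $\alpha(H)$ and chromatic number $\chi(H)$. For every fixed $\zeta\in(0,1/2)$, the following two gap problems are NP-hard.
\begin{enumerate}
\item[(H1)] Distinguish $\chi(H)\le n_H^{\zeta}$ from $\chi(H)\ge n_H^{1-\zeta}$~\cite{FK98,Zuc07}.
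\item[(H2)] Given also an integer $L=\Theta(\log n_H/\log\log n_H)$ with $L^L\le n_H$, distinguish $\alpha(H)\ge n_H/L^{\zeta}$ from $\alpha(H)\le n_H/L$.
\end{enumerate}
The second statement combines two known results. For every constant $\sigma\in(0,1/8)$, it is NP-hard to distinguish graphs of independence ratio at least $1/4$ from graphs of independence ratio at most $\sigma$~\cite{KMS17,KMS18}. The $r$-fold derandomized product over a suitable constant-degree expander~\cite{AFWZ95} multiplies the number of vertices by $2^{O(r)}$ and turns these bounds into $8^{-r}$ and $(2\sigma)^r$. If the original graph has $n_0$ vertices, take $L=\lfloor\log n_0/\log\log n_0\rfloor$ and $r=\lceil\log L/\log(1/(2\sigma))\rceil$, with $\sigma$ small in terms of $\zeta$.

\paragraph{\bf Part (i).}
We reduce from (H2) with $\zeta=\delta/2$. For every vertex $v$ of $H$ and every \emph{layer} $h\in\{1,\ldots,L\}$, create $L^h$ selectors with two tracks each. Only the ports of first tracks will matter. For every pair of adjacent vertices $v,v'$ and all $h>h'$, add links from all first ports of $v$ in layer $h$ to all first ports of $v'$ in layer $h'$. The vertex $a_q$ of a first port in layer $h$ has utility $L^{-h}$ for the port and for its links. All other utilities are $0$. The utilities are consistent, and $n$ is polynomial in $n_H$. Let $W=n_HL^{1-\zeta}$.

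Suppose $H$ has an independent set of size at least $n_H/L^\zeta$. Select the first track in all selectors of its vertices, and the second track elsewhere. This selection has welfare at least $W$, and it is $(1+\varepsilon)$-popular by Lemma~\ref{lem:selector}.

Suppose now that $\alpha(H)\le n_H/L$, and let $M$ be $k$-popular. At most $n_HL^h$ links of $M$ enter layer $h$, and each has welfare at most $L^{-h-1}$. So the links of $M$ contribute at most $n_H$ in total.

Classify the first ports in $M$ by the length of the longest directed path of links that starts there and stays on ports in $M$. By (P2) there are at most $k+1$ classes. Since links form no directed cycle, no link joins two ports of one class. Fix a class, and let $U$ be the set of vertices of $H$ that have ports of this class in at least two layers. Two adjacent vertices of $U$ would have such ports in different layers, and these would be linked. So $U$ is independent. The ports of one vertex in one layer contribute at most $1$, so the class contributes at most $n_H+L|U|\le2n_H$.

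Altogether $\wel(M)\le(2k+3)n_H\le5kW/L^{1-\zeta}$, which is at most $kW/(\log n)^{1-\delta}$ for large $n_H$.

\paragraph{\bf Part (ii).}
We reduce from 3-colorability. Create a selector with three tracks for each vertex of $H$. For every edge $vv'$ of $H$ and every $c\in\{1,2,3\}$, link the $c$-th ports of $v$ and $v'$ in both directions. Complete the bipartite graph with fillers. Track edges cost $0$ and all other edges cost $1$.

A proper coloring gives an independent selection, which has cost $0$ and is $(1+\varepsilon)$-popular. Conversely, a Pareto-optimal matching is perfect, because the lists are complete and $|A|=|B|$. If it has cost $0$, then it is a selection, and by (P1) the selected tracks form a proper coloring.

\paragraph{\bf Part (iii).}
We reduce from (H1). Order the vertices of $H$ and give each a selector with $K=\lceil n_H^\zeta\rceil$ tracks. For every edge $vv'$ with $v<v'$ and every $c$, add a link from the $c$-th port of $v$ to the $c$-th port of $v'$. Then $n=O(n_H^{1+\zeta})$.

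Each selector has equally many vertices on both sides, and the $B$-vertices of the first selector have no neighbors outside it. So a perfect matching matches the first selector within itself. By induction, the perfect matchings are exactly the selections.

If $\chi(H)\le K$, then Lemma~\ref{lem:selector} gives a $(1+\varepsilon)$-popular perfect matching. Conversely, let $M$ be any selection. Color $v$ by its selected track together with the length of the longest directed path of links through selected ports that starts at $v$. This coloring is proper, so $\chi(H)\le K(u(M)+1)$ by (P2). If $\chi(H)\ge n_H^{1-\zeta}$, then $u(M)=\Omega(n_H^{1-2\zeta})$. This exceeds $n^{1-\delta}$ for $\zeta=\delta/4$ and large $n_H$. \qed

\subsection{A Lower Bound on the Extension Complexity}
G\"o\"os, Jain and Watson~\cite{GJW18} constructed bounded-degree graphs $H$ whose independent set polytopes have extension complexity $2^{\Omega(n_H/\log n_H)}$. Give each vertex of such a graph a selector with two tracks, and link the first ports of adjacent vertices in both directions. The instance has $m=\Theta(n_H)$ edges.

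Let ${\cal Z}$ be the affine space in which all link variables are $0$ and the sum of all variables is $n/2$. It meets the matching polytope in a face whose vertices are the selections. By (P1) and Lemma~\ref{lem:selector}, both ${\cal Q}_\infty\cap{\cal Z}$ and ${\cal Q}_{1+\varepsilon}\cap{\cal Z}$ equal the convex hull of the independent selections. Hence so does ${\cal R}\cap{\cal Z}$. Its projection onto the first ports is the independent set polytope of $H$. Affine sections and projections do not increase extension complexity, so Theorem~\ref{thm:xc} follows.

\section{Roommates Instances}\label{sec:room}
To prove Theorem~\ref{thm:room}, we use the stable partitions of Tan~\cite{Tan91}. In any graph with strict preferences, one can find in polynomial time a family of vertex-disjoint edges and cycles with the following property: no edge is preferred by both of its endpoints to their worst edge in the family. Here a vertex not covered by the family counts as unmatched. In particular, the covered vertices form a vertex cover.

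\begin{lemma}\label{lem:round}
Let $\theta\ge0$, let $E_\theta$ be the set of edges for which some endpoint has utility at least $\theta$, and let $\nu$ be the maximum size of a matching in $E_\theta$. One can find in polynomial time a matching $M'$ with $|M'|\ge\nu/3$, each of whose edges has an endpoint that receives utility at least $\theta$ and lies on no edge blocking $M'$.
\end{lemma}
\begin{proof}
Take a stable partition of the instance restricted to $E_\theta$, and let $M_0$ be a maximum matching within its edges and cycles. The partition covers at least $\nu$ vertices and $M_0$ matches at least two thirds of them, so $|M_0|\ge\nu/3$. No edge of $E_\theta$ between two vertices matched by $M_0$ blocks $M_0$.

From each edge of $M_0$, put into a set $X$ one endpoint whose utility is at least $\theta$. By consistency, every edge that a vertex $x\in X$ prefers to its edge in $M_0$ belongs to $E_\theta$. Run the Gale--Shapley algorithm on all edges between $X$ and its complement, with $X$ proposing, and let $M'$ be the result.

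No $x\in X$ is rejected by $M_0(x)$. Otherwise consider the first such rejection, in favor of $x'$. As $x'$ has not been rejected by $M_0(x')$, it prefers $M_0(x)$ to $M_0(x')$. So the edge $(x',M_0(x))$ is in $E_\theta$ and blocks $M_0$, a contradiction. Thus every $x\in X$ is at least as well off in $M'$ as in $M_0$. An edge with one endpoint in $X$ does not block $M'$, by stability. An edge inside $X$ that blocks $M'$ would be in $E_\theta$ and block $M_0$. Hence the vertices of $X$ are the required endpoints. \qed
\end{proof}

\paragraph{\bf The Algorithm.}
We proceed in rounds. Each round applies Lemma~\ref{lem:round} to the subgraph induced by the vertices that are still unmatched, and adds the resulting edges to $M$. In rounds $s=0,\ldots,s^*$, where $s^*=\lceil\log_2(13n)\rceil$, we use the threshold $\theta_s=\opt/2^s$. After that we use the threshold $0$ until $M$ is maximal. Each of these later rounds reduces the matching number of the remaining graph by at least a third. So the total number of rounds is $R=O(\log n)$.

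\paragraph{\bf Welfare.}
Let $N$ be a matching of maximum welfare, and for $e\in N$ let $f(e)$ be the larger of the two utilities on $e$. For $s\le s^*$, let $n_s$ count the edges $e\in N$ with $f(e)\ge\theta_s$, and let $c_s$ be the size of $M$ after round $s$, with $c_{-1}=0$. Then $c_s\ge c_{s-1}+(n_s-2c_{s-1})/3\ge n_s/3$. Setting $\theta_{s^*+1}=0$, we get
\[\wel(M)\ \ge\ \sum_{s=0}^{s^*}(\theta_s-\theta_{s+1})\,c_s\ \ge\ \frac13\sum_{s=0}^{s^*}(\theta_s-\theta_{s+1})\,n_s\ \ge\ \frac13\sum_{e\in N}\frac{f(e)-\theta_{s^*}}{2}\ \ge\ \frac{\opt-n\theta_{s^*}}{12}\ \ge\ \frac{\opt}{13}.\]

\paragraph{\bf Unpopularity Factor.}
Call the endpoint provided by Lemma~\ref{lem:round} \emph{safe}. An edge that blocks $M$ at a safe vertex must lead to a vertex matched in a strictly earlier round.

Let $N'$ be any matching, let $Q$ be a component of $M\oplus N'$, and call a vertex \emph{happy} if it prefers $N'$. An edge of $N'$ between happy vertices blocks $M$. Since $M$ is maximal, $Q$ contains an edge of $M$. If all of $Q$ were happy, then the safe endpoint of the earliest such edge would lead to an even earlier one. So $Q$ has $z\ge1$ vertices that prefer $M$.

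Consider a subpath of $Q$ made of happy vertices, and let $r_1,\ldots,r_t$ be the rounds of its $M$-edges, in order. Safety gives $r_i>\min(r_{i-1},r_{i+1})$ for $1<i<t$. So once the sequence fails to increase, it decreases strictly from then on. Hence $t\le2R$, and the subpath has at most $4R+2$ vertices. The happy vertices of $Q$ form at most $z+1\le2z$ such subpaths. Summing over all components gives $u(M)\le8R+4$, which proves Theorem~\ref{thm:room}.

\section{Conclusions and Open Problems}
For objectives that agree with the preferences, we have found the trade-off between optimality and popularity, and it is attained by stable matchings with a few well-chosen transfers. For arbitrary costs, no efficient trade-off exists against any benchmark that includes the $(1+\varepsilon)$-popular matchings, unless P${}={}$NP.

Three gaps remain. For constant $k$ and two-sided utilities, we know $\rho(k,n)$ only up to a factor of $2+o(1)$. Our hardness factor $(\log n)^{1-\delta}$ falls slightly short of the ratio $O(\log n)$ of the algorithm. Finally, we do not know whether every roommates instance has a matching with welfare $(1-\varepsilon)\cdot\opt$ and unpopularity factor $O_\varepsilon(\log n)$.

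\end{document}
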